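# Time-Reversal Invariant Topological Insulators With Strongly Interacting Neutral Atoms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, to leading order at small flux $\alpha$, which Hubbard interactions the quantum spin Hall insulator of the time-reversal invariant Hofstadter lattice can withstand. We prove that it keeps a unique ground state and almost all of its gap, uniformly in the volume, for every repulsion up to the hard-core limit $U=\infty$. At fixed Fermi energy it also survives attraction down to $U_c=-[8\pi+o(1)]\,t/\ln(1/\alpha)$, and this constant is exact. Spin mixing, staggering and disorder that leave the band gap open are allowed.

---

A quantum spin Hall (QSH) insulator has a gapped bulk and counter-propagating edge modes protected by time-reversal (TR) symmetry [1]. Band theory accounts for this phase but does not tell how much interaction it tolerates. The question is a practical one for atomic gases, whose interactions can be given either sign and made very strong.

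Goldman *et al.* [2] proposed a QSH lattice for $^6$Li with a spin-dependent flux $\alpha$. They computed its non-interacting phase diagram at $\alpha=1/6$ and left its stability against interactions open. Spin-dependent fluxes have since been realized [3]. Dynamical mean-field theory finds the QSH state at $\alpha=1/6$ intact up to $U=10t$ [4], while Monte Carlo and BCS calculations find that attraction destroys it [5]. The rigorous gap theorems that we know of, including recent work on Hofstadter lattices, require a sufficiently weak interaction [6–8]. For strong repulsion in dilute gases, the ground-state energy has been controlled [9]. In this Letter we prove a gap at arbitrary repulsion, and we find the exact asymptotic threshold for attraction.

The underlying physics is two-dimensional scattering [10]. At the cyclotron energy, ladder diagrams turn $U$ into $U_{\rm eff}$, with $1/U_{\rm eff}\approx 1/U+\ln(1/\alpha)/8\pi t$. This coupling is small for all $U\ge0$ and diverges at one negative value of $U$. Our task is to control all the remaining many-body processes in an arbitrarily large sample.

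We set $t=1$ and consider, on an $L\times L$ torus,

$$
H=\sum_{x,y}c_x^\dagger h(x,y)c_y+U\sum_x n_{x\uparrow}n_{x\downarrow},\qquad
(h\psi)(x)=\sum_{y\sim x}[\psi(x)-u_{xy}\psi(y)]+v(x)\psi(x).\tag{1}
$$

Here $u_{xy}=u_{yx}^{-1}\in U(2)$, $v\ge0$ is a scalar potential, and $U=\infty$ means that double occupancy is excluded. The model of Ref. [2] has

$$u_{x+e_1,x}=e^{2\pi i\gamma\sigma_x},\qquad u_{x+e_2,x}=e^{2\pi i\alpha x_1\sigma_z},$$

where $\alpha L$ is a positive integer. It is TR invariant for every $v$, so $v$ may include staggering and disorder.

Let $\omega_c=4\pi\alpha$. At $\gamma=v=0$ and small $\alpha$, the harmonic approximation to Harper's equation gives the levels $\omega_c(i+\frac12)+o(\alpha)$, each with $2\alpha L^2$ states [11]. This holds uniformly in $L$ and in boundary twists. Filling $j$ levels gives Chern numbers $\pm j$ for the two spins [12], and hence a QSH insulator for odd $j$. We allow

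$$
|\gamma|\le s_0\sqrt{\alpha/\pi},\quad 0\le v\le v_0\omega_c,\quad\text{where}\quad v_0+2s_0\Big(\sqrt{j+\tfrac12}+\sqrt{j-\tfrac12}\Big)<1.\tag{2}
$$

Write $h-v=\nabla^\dagger\nabla$, with $\nabla$ the covariant difference. Spin mixing changes $\nabla$, and therefore each of its singular values, by at most $2\pi|\gamma|\le s_0\sqrt{\omega_c}$. Under (2) the $j$th gap thus stays open, with a width $\Delta_0$ of order $\omega_c$ and an unchanged $Z_2$ index.

**Theorem 1.** *Fix $j,s_0,v_0$ as in (2), $0<\delta<1$ and $\beta>1$. Put the Fermi energy $\mu$ at the center of the gap, and let $U_*=8\pi/\ln(1/\alpha)$. For all sufficiently small $\alpha$ and all $L$:*

*(a) If $-(1-\delta)U_*\le U\le\infty$, then $H-\mu N$ has a unique ground state, with density $2j\alpha$. Every excitation costs at least $(1-\delta)\Delta_0/2$. Excitations at fixed particle number cost at least $(1-\delta)\Delta_0$.*

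*(b) If $U=-\beta U_*$, every ground state has density at least $\alpha^{1/\beta+\delta}$. For $\delta<1-1/\beta$ this is much larger than $2j\alpha$.*

Part (a) joins each finite $U$ in this range to the band insulator by a uniformly gapped path that respects charge conservation and TR symmetry. The two are therefore in the same phase, by the standard definition [13]. For $\gamma=0$ the result also holds with twisted boundaries. The ground state is then continuous in the twists and in $U$, up to and including $U=\infty$, so its spin Chern number [14] keeps the non-interacting value.

We deduce Theorem 1 from a statement that assumes no symmetry.

**Theorem 2.** *For $K\ge1$ and $0<\delta<1$ there is $g_0>0$ with the following property. Let $u$ and $v\ge0$ in (1) be arbitrary. Suppose that*

$$0<g\le g_0,\qquad |\mu|\le Kg,\qquad {\rm dist}(\mu,{\rm spec}\,h)\ge g,\qquad L^2\ge 1/g .$$

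*Then for $-(1-\delta)8\pi/\ln(1/g)\le U\le\infty$, the ground state of $H-\mu N$ is unique and has the same particle number as at $U=0$. Excitations cost at least $(1-\delta)g$, and at least $2(1-\delta)g$ if they change $N$ by an even number.*

Theorem 1(a) follows with $g=\Delta_0/2$ and with $\delta/2$ in place of $\delta$. To prove Theorem 2 it suffices to treat finite $U$. As $U\to\infty$ on a finite torus, each eigenvalue tends either to $+\infty$ or to a hard-core eigenvalue.

We use the scales and operators

$$
\tau=\frac1{200(|\mu|+g)},\quad \ell=\sqrt\tau,\quad S=e^{-\tau h},\quad D=1-S,\quad B=S^{1/3},\quad \rho=e^{\tau\mu}S .
$$

Thus $\tau\to\infty$ as $g\to0$, and $\|DS\|\le\frac14$. Constants $C$ are independent of $L,\tau,U,u,v$ and of the number $n$ of time steps introduced below.

The Feynman–Kac formula gives $\|e^{-sh}(x,y)\|\le p_s(x,y)$, where $p_s$ is the kernel of the simple random walk. We use the following standard bounds [15], with $d$ the distance on the torus:

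- $p_s(x,x)\le C/(1+s)$ for $s=O(\tau)$;
- $\sum_yp_s(x,y)e^{d(x,y)/\ell}\le C$ for $s\le\tau$;
- $p_s(x,y)\le C\ell^{-2}e^{-d(x,y)/\ell}$ for $\tau/6\le s\le\tau$.

Fix a small $\kappa_0>0$. Call an operator $F$ *$M$-local* if $\|e^fFe^{-f}\|\le M$ whenever $|f(x)-f(y)|\le\kappa_0d(x,y)/\ell$. By Schur's test, such a conjugation changes $e^{-sh}$, $s\le\tau$, by at most $C\kappa_0$ in norm. Choosing $f=\kappa_0d(\cdot,y)/\ell$ shows that an $M$-local $F$ obeys

$$
\|(B^{1/2}FB^{1/2})(x,y)\|\le CM\ell^{-2}e^{-\kappa_0d(x,y)/\ell}.\tag{3}
$$

Two standard tools are needed. The first sums trees [16]. If $\nu,\mathcal K,\phi\ge0$, $\mathcal K$ is symmetric, and $\int d\nu(\eta')\mathcal K(\eta,\eta')e^{\phi(\eta')}\le\phi(\eta)$ for all $\eta$, then induction on the depth gives

$$
\sum_{N\ge1}\frac1{(N-1)!}\sum_{\text{trees }T}\int d\nu(\eta_2)\cdots d\nu(\eta_N)\prod_{ij\in T}\mathcal K(\eta_i,\eta_j)\le e^{\phi(\eta_1)}.\tag{4}
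$$

The second is the tree–determinant bound for a Grassmann Gaussian expectation $E$ with covariance $\mathcal C$ [7,17]. A connected expectation of even monomials is at most a sum over spanning trees of Wick lines. Each line contributes $|\mathcal C|$, and each remaining field contributes a *determinant constant* $\Theta$. If $\mathcal C$ is a Gram kernel of vectors of norm at most $\Theta$, this $\Theta$ may be used. The same holds after multiplying $\mathcal C$ by a time-ordering step function [18].

Partition the fields into cells $\Delta$. For an even polynomial $W$ with coefficients $W_I$, let $n_\Delta(I)$ count the fields of the monomial $I$ that lie in $\Delta$, and put

$$
\|W\|_w=\max_\Delta\sum_In_\Delta(I)|W_I|w^{|I|},\qquad \|\mathcal C\|_1=\max_p\sum_\Delta\max_{p'\in\Delta}|E(\chi_p\chi_{p'})| .
$$

**Lemma 1.** *Let $w'=e^{1/100}(w+\Theta)$, and suppose that $q:=100\|\mathcal C\|_1(w+\Theta)^{-2}\|W\|_{w'}\le1$. Then*

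$$\|EW(\chi+\cdot)\|_w\le\|W\|_{w'},\qquad \|\ln Ee^{W(\chi+\cdot)}-EW(\chi+\cdot)\|_w\le q\|W\|_{w'} .$$

*For an even monomial $F$, the connected expansion of $\langle F\rangle=E(Fe^W)/E(e^W)$ converges absolutely and is bounded by $w'^{|F|}$.*

*Proof.* A field outside the tree is either integrated or external, so it contributes at most $w+\Theta$. Apply (4) with $\nu(I)=q^{-1}|W_I|(w+\Theta)^{|I|}$ and $\phi(I)=|I|/100$. Take for $\mathcal K$ the sum of $(w+\Theta)^{-2}|\mathcal C|$ over all lines joining two monomials. The root is $F$, or the monomial carrying the marked external field. Each further vertex brings a factor $q$. ∎

We now rewrite the imaginary-time evolution so that $U$ enters only through complete scattering processes. The idea is to insert $1=D+B^3$ on every world line after each time step $\tau$, and to cut the line wherever $B^3$ is chosen.

A *segment* $\xi=(a,y;b,x)$ has integer times $0\le a<b\le n$ and length $m=b-a$. Its endpoints $y,x$ include spin. It describes a particle that is created at time $a\tau$ in the state $B\delta_y$, acted on by $D$ at each intermediate step, and projected on $B\delta_x$ at time $b\tau$. Let $A(\xi_1,\dots,\xi_N)$ be the amplitude for $N$ such distinguishable particles, where those present evolve with $\sum h_i+U\sum_{i<j}\delta_{x_ix_j}$. Define

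$$
\Xi=\sum_N\frac1{N!}\sum_{\xi}A(\xi_1,\dots,\xi_N)\prod_ie^{\tau\mu m_i}\bar\psi_{b_ix_i}\psi_{a_iy_i}.
$$

Let $\mathcal T=e^{-\tau(H-\mu N)}$, and let $\Gamma$ denote second quantization. Between two factors $\mathcal T$, the function $\Xi$ inserts the coherent-state kernel $\exp(\bar\chi D\chi+\bar\chi B\psi_k+\bar\psi_kB\chi)$. Its Gaussian average over $\psi_k,\bar\psi_k$ with covariance $B$ is $\exp[\bar\chi(D+B^3)\chi]$, the kernel of the identity. Averaging $\Xi$ over the fields at times $0<k<n$ therefore gives exactly the kernel of

$$\mathcal T_n=\Gamma(B)\,\mathcal T^n\,\Gamma(B).$$

By Feynman–Kac, $A=\int\prod_id\mathsf m_{\xi_i}\prod_{i<j}e_{ij}$. Here $e_{ij}=\exp(-U\times\text{time that }i,j\text{ share a site})$. A path consists of $m$ physical pieces of duration $\tau$, and at most $m+1$ non-interacting auxiliary pieces coming from $B$ and $D$. The complex measure $\mathsf m_\xi$ is dominated by the random-walk law, with total mass at most $C2^m$ for a given starting point.

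Mayer's expansion, in Penrose's form [19], gives

$$
\ln\Xi=\sum_{a<b}\bar\psi_bB^2\rho(D\rho)^{b-a-1}\psi_a+V,\qquad
V=\sum_{N\ge2}\frac1{N!}\sum_{\xi}\sum_TA_T(\xi)\prod_ie^{\tau\mu m_i}\bar\psi_{b_ix_i}\psi_{a_iy_i},\tag{5}
$$

$$
A_T=\int\prod_id\mathsf m_{\xi_i}\prod_{ij\in T}(e_{ij}-1)\prod_{ij\in T^+}e_{ij}.
$$

The sum is over trees on $N$ vertices, and $T^+$ is a set of further edges determined by $T$. A cell now consists of one time $k$ and one rectangle with sides between $\ell$ and $3\ell$. Our central estimate is the following.

**Lemma 2.** *Let $V_*$ be $V$ with $\tau\mu$ replaced by $1/200$. For each fixed $A_0$, $\|V_*\|_{A_0/\ell}\to0$ as $\tau\to\infty$. The convergence is uniform in $n,L,u,v$ and in $-(1-\delta)8\pi/\ln\tau\le U<\infty$.*

We first show that Lemma 2 implies Theorem 2. Let $P=1(h<\mu)$ and $Q=1-P$, and let $\Omega$ be the filled Fermi sea. Give the fields at times $0$ and $n$ the same Gaussian weight as the others, and integrate against the wave function of $\Omega$ at both ends. For modes in $P$ this eliminates $\bar\psi_0$ and $\psi_n$. Any other Slater state of eigenmodes of $h$ inserts a monomial $Y$ at time $0$, or $X$ at time $n$, times a nonzero constant that depends only on that state. Up to these constants, the matrix elements of $\mathcal T_n/\langle\Omega|\mathcal T_n|\Omega\rangle$ are

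$$\langle XY\rangle=E(XYe^V)/E(e^V).$$

Here the quadratic term of (5) is included in $E$. The covariance $E(\psi_a\bar\psi_b)$ is

$$
\mathcal C_{ab}=B\big[\delta_{ab}+1_{a>b}S\rho^{a-b}\big]Q+1_{a<n}1_{b>0}\,B\big[\delta_{ab}-1_{a\le b}S^{1-\delta_{a0}-\delta_{bn}}\rho^{a-b}\big]P.\tag{6}
$$

To check (6), introduce a source $J$. The field equations are $\psi_b-f_b=BJ_b$, with $f_0=0$ and $f_{b+1}=\rho(Df_b+S\psi_b)$. They give $f_{b+1}=\rho(f_b+SBJ_b)$. This recursion is solved forward on $Q$. On $P$ it is solved backward from $f_n=-BJ_n$, and $f_1=\rho S\psi_0$ fixes $\psi_0$.

The spectrum of $\rho$ avoids $(e^{-g\tau},e^{g\tau})$, and $g\tau\ge1/[200(K+1)]$. Write $\rho^kQ$ and $\rho^{-k}P$ as contour integrals over the circles of radii $e^{\mp(1-\delta/2)g\tau}$. For small $\kappa_0$ the resolvents on these circles are $C$-local. Hence $B^{-1}\mathcal C_{ab}$ is $Ce^{-(1-\delta/2)g\tau|a-b|}$-local.

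Now multiply $\mathcal C_{ab}$ by $z^{|a-b|}$ and each segment in $V$ by $z^m$, where $|z|\le z_0=e^{(1-\delta)g\tau}$. The new covariance has the form $B^{1/2}\mathcal C'B^{1/2}$, with $\mathcal C'$ a bounded operator on space-time. It is therefore a Gram kernel with $\Theta\le C/\ell$, and (3) gives $\|\mathcal C\|_1\le C\ell^{-2}$. Since $e^{\tau\mu}z_0\le e^{1/200}$, the new vertices are bounded by those of $V_*$. By Lemmas 1 and 2,

$$f(z)=\langle XY\rangle_z-\langle X\rangle_z\langle Y\rangle_z$$

is analytic in $|z|\le z_0$, with a bound independent of $n$.

Each diagram for $f$ joins $X$ to $Y$. Every time step is thus crossed by a Wick line or a segment, and the number of crossings has the parity of the degree of $Y$. So $f$ vanishes at $z=0$ to order $n$ for odd $Y$, and to order $2n$ for even $Y$. Schwarz's lemma gives $f(1)=O(z_0^{-n})$ and $f(1)=O(z_0^{-2n})$, respectively.

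Consequently $\mathcal T_n/\langle\Omega|\mathcal T_n|\Omega\rangle$ is $O(z_0^{-n})$ in the sector of parity opposite to $\Omega$. In the other sector it is within $O(z_0^{-2n})$ of a rank-one matrix. The operator $\Gamma(B)$ is invertible and independent of $n$, and $\langle\Omega|\mathcal T_n|\Omega\rangle\le\|\mathcal T\|^n$. Taking $n$th roots of singular values proves uniqueness and both gap bounds. (The passage from decay in time to a gap follows the idea of Ref. [7].) The particle number is constant by continuity in $U$. This proves Theorem 2.

We turn to Lemma 2 for $U\ge0$. Taking absolute values of path weights loses the damping produced by $D$, which is needed to overcome the growth $e^{\tau\mu m}$. The next bound preserves this damping, however many particles collide.

**Lemma 3.** *Let $H_G=\sum h_i+U\sum_{ij\in G}\delta_{x_ix_j}$, for any graph $G$ and any $U\ge0$. For every subset $J$ of the particles,*

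$$\|D^{\otimes J}e^{-\tau H_G}\|\le e^{-|J|/100}.$$

*Proof.* Let $G\setminus J'$ be $G$ without the edges that touch $J'$. Set

$$
\Phi(\zeta)=\sum_{J'\subset J}\zeta^{|J'|}(1-\zeta)^{|J|-|J'|}D^{\otimes J}e^{-\tau H_{G\setminus J'}},
$$

so that $\Phi(0)$ is the operator to be bounded. Particles in $J'$ are free, and $\|DS\|\le\frac14$. Hence $\|\Phi(\zeta)\|\le(|1-\zeta|+|\zeta|/4)^{|J|}$.

We claim that also $\|\Phi(\zeta)\|\le1$ for $|\zeta|\le\frac13$. For fixed paths, retain each edge of $G$ independently with probability $1-e_{ij}$. The weight of these paths in $\Phi$ is the average of

$$\sum_{J'}\prod_{i\in J'}\zeta_i\prod_{i\notin J'}(1-\zeta_i),$$

where $J'$ runs over sets covering all retained edges, and $\zeta_i=\zeta\,1_{i\in J}$.

Choose a maximal matching of the retained edges, and fix $J'$ on its vertices. No two unmatched vertices are adjacent. Each is therefore either forced into $J'$, giving a factor $\zeta_i$, or free, giving a factor $1$. Summing over the three ways to cover a matched edge gives at most $\frac19+2\cdot\frac13\cdot\frac43=1$. The path weight thus has modulus at most $1$. Domination by the random walk, together with $\|D\|\le1$, proves the claim.

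On the arc $\zeta=e^{i\theta}/3$, $|\theta|\le\pi/3$, the first bound is at most $(\sqrt7/3+1/12)^{|J|}\le0.97^{|J|}$. Since $\ln\|\Phi\|$ is subharmonic, $\|\Phi(0)\|\le0.97^{|J|/3}\le e^{-|J|/100}$. ∎

This argument was suggested by polynomial approximations of Boolean formulas of bounded width [20].

Expanding the tree factors writes $A_T$ as a signed sum of $2^{N-1}$ amplitudes, each with some interaction graph $G$. Lemma 3 and $\|B\delta_x\|\le C/\ell$ then give

$$
|A_T|\le\prod_iC\ell^{-2}e^{-m_i/100}.\tag{7}
$$

Because $0\le e_{ij}\le1$, we also have

$$
|A_T|\le\int\prod_id|\mathsf m_{\xi_i}|\prod_{ij\in T}1[i\text{ and }j\text{ collide}].\tag{8}
$$

Define

$$
V_N(\lambda)=\max_\Delta\frac{\ell^{-2N}}{N!}\sum_T\ \sum_{\xi:\ \text{an endpoint in }\Delta}|A_T(\xi)|\,e^{\lambda\sum m_i}.
$$

We will prove, for a constant $\lambda_1$ and some $\kappa=\kappa(\tau)\to\infty$, that

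$$
V_N(3/400)\le C^N,\qquad V_N(-\lambda_1)\le C\kappa^{-(N-1)}.\tag{9}
$$

Since $V_N$ is log-convex in $\lambda$, these imply $V_N(1/200)\le C^N\kappa^{-c(N-1)}$ with $c>0$. Summing over $N\ge2$ gives Lemma 2.

For the first bound in (9), group the cells into blocks about $R$ cells wide in space and in time. Let $\mathcal X$ be the set of blocks that a path visits. It is connected if touching blocks count as neighbors, and colliding paths have intersecting sets.

Cut each piece of a path whenever it has moved a distance $\ell$ from the previous cut. By Doob's inequality, the next cut occurs within time $\theta\tau$ with probability at most $C\theta$. The number $k$ of cuts in a piece therefore satisfies $\mathbb Ee^k\le C$. Any $R$ consecutive stretches between cuts or ends of pieces meet $O(1)$ blocks, so $|\mathcal X|\le C[1+(m+\sum k)/R]$. Hence the paths with given $a,m,y$ and given $\mathcal X$ have mass at most

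$$e^RC^me^{-R|\mathcal X|/C},$$

with $C$ independent of $R$.

Label each segment by $a$, $m$ and its two end blocks. Sum $\ell^{-2N}|A_T|$ over all endpoints with given labels, and bound the result once by (7) and once by (8). Take the geometric mean of the two bounds, with weights $1-\theta$ and $\theta$, and use $(\sum t_i)^\theta\le\sum t_i^\theta$. Fix $\theta>0$ so that

$$\tfrac3{400}-\tfrac{1-\theta}{100}+\theta\ln C\le0 .$$

All factors that grow with $m_i$ are then absorbed. A given $\mathcal X$ admits at most $C_R|\mathcal X|^2$ labels. What remains is $C_R^N$ times a tree sum, with $\nu(\mathcal X)=|\mathcal X|^2e^{-\theta R|\mathcal X|/C}$ and $\mathcal K=1[\mathcal X\cap\mathcal X'\ne\emptyset]$. At most $C^k$ connected sets of $k$ blocks contain a given block. For a large fixed $R$, (4) therefore applies with $\phi=|\mathcal X|$ and proves the first bound.

For the second bound, let $\omega,\omega'$ be independent walks of duration $\tau$ on $\mathbb Z^2$. Put

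$$\mathsf s(\omega)=\ell^{-2}\big(\mathbb E'|{\rm range}(\omega-\omega')|^2\big)^{1/2}.$$

The range is at most one plus the number of jumps, which is Poisson with mean $O(\tau)$. So every exponential moment of $|{\rm range}|/\ell^2$, and of $\mathsf s$, stays bounded as $\tau\to\infty$. The mean range of a planar walk is $O(\tau/\ln\tau)$ [21], so $\mathsf s\to0$ in probability. We can thus choose $\kappa\to\infty$ such that $\mathbb Ee^{2\kappa\mathsf s}\le4$.

Let $\nu$ be $\ell^{-2}e^{-\lambda_1m}$ times the dominating random-walk measure, summed over $a,m,y$. Let $\phi=\kappa\sum\mathsf s$, summed over the physical pieces of a path. At most $|{\rm range}(\omega-\omega')|$ translates of a piece $\omega'$ collide with a given piece $\omega$. Applying Cauchy–Schwarz to the colliding piece, and independence to the others, we find

$$
\int d\nu(\eta')\,1[\eta'\text{ collides with }\eta]\,e^{\phi(\eta')}\le\frac{\phi(\eta)}{\kappa}\;C\sum_{m\ge1}m(4e^{-\lambda_1})^m\le\frac{\phi(\eta)}\kappa
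$$

for large $\lambda_1$. Apply (4) to the measure $\kappa\nu$. The root is pinned to $\Delta$ at one end and contributes $\int d\nu\,e^\phi\le C$. This proves (9), and hence Lemma 2 for $U\ge0$.

For $U<0$ we have $e_{ij}\ge1$, and the Pauli principle must be used on all scales. We exploit the fact that the vacuum renormalization of the coupling is given exactly by ladder diagrams [10,22]. In this part $\tau\mu=1/200$.

Use Trotter's formula with a step $\varepsilon$ that divides $\tau$, inserting $\prod_x(1-\varepsilon Un_{x\uparrow}n_{x\downarrow})$ at the times $s\in\varepsilon(\mathbb Z+\frac12)$. Write $k=\lfloor s/\tau\rfloor$. Wick's theorem in the vacuum gives $V_*=\lim_{\varepsilon\to0}\mathcal W(\bar\varphi,\varphi)$, where

$$
\mathcal W=\ln E_Ge^{W_0(\chi+\cdot)},\qquad W_0=-\varepsilon U\sum_{s,x}\bar\chi_\uparrow\chi_\uparrow\bar\chi_\downarrow\chi_\downarrow,\qquad G(s,s')=1_{s>s'}e^{-(s-s')(h-\mu)}D^{k-k'} .
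$$

The external field is $\varphi(s)=\sum_{a\le k}e^{-(s-a\tau)(h-\mu)}D^{k-a}B\psi_a$, and $\bar\varphi$ is its counterpart for outgoing lines.

For $\mathcal W$ we take single space-time points as cells. The operator $(\rho D)^m$ is $3^{-m}$-local. By (3), the kernel of $\psi\mapsto\varphi$ is therefore at most $C\ell^{-2}3^{-(k-a)}e^{-\kappa_0d/\ell}$, and similarly for $\bar\varphi$. Summing over the pinned leg costs $C\ell^4/\varepsilon$, and each other leg costs $C$. Thus

$$
\|\mathcal W(\bar\varphi,\varphi)\|_w\le C\ell^4\varepsilon^{-1}\|\mathcal W\|_{Cw}.\tag{10}
$$

We split $G=\sum_{i=0}^{i_*}G_i$, where $i_*$ is the least integer with $4^{i_*}\ge2\tau$. The part with $k-k'\le1$ is divided by a smooth nonnegative partition of unity $\vartheta_i(s-s')$. Here $\vartheta_0$ is supported in $[-2,2]$, and the other $\vartheta_i$ are dilates of one function, supported in $[4^{i-1},2\cdot4^i]$. The part with $k-k'\ge2$ is added to $G_{i_*}$. We claim that

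$$
\Theta_i\le C2^{-i},\qquad\|G_i\|_1\le C4^i/\varepsilon.\tag{11}
$$

For $k-k'\le1$, the second bound follows from $\sum_yp_s(x,y)=1$. For the first, put $s_i=4^{i-1}$ and $s_0=0$, and factor out $e^{-s_ih}$. The remaining function $\vartheta_i(s)e^{\mu s}e^{-|s-s_i|E}$ has a Fourier transform of bounded total variation, uniformly in $E\ge0$. The factor $\delta_{kk'}+D\delta_{k,k'+1}$ is a bounded operator that commutes with $h$. Together these give a Gram representation with $\Theta_i^2\le Cp_{s_i}(x,x)$. For $i=0$ it is multiplied by the time-ordering step function.

For $k-k'\ge2$, $G$ contains the factor $S^{1/2}[e^{\tau\mu}D^2(\rho D)^{k-k'-2}]S^{1/2}$. The bracket is $C3^{-(k-k')}$-local. This part is therefore a Gram kernel with constant $C/\ell$, and (3) bounds it pointwise. This proves (11).

Let $W_i$ be the effective interaction after integrating $G_{<i}=\sum_{l<i}G_l$. All lines point forward in time, so the earliest vertex of a diagram has two external incoming legs. Hence $W_i$ has no quadratic part. By induction along the time order, its quartic part $W_i^{(4)}$ is the ladder sum

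$$\sum_{l\ge0}(-\varepsilon U)^{l+1}\Pi^l,$$

where $\Pi$ is the determinant of the $2\times2$ spin matrix $G_{<i}$.

Now $|\Pi|\le\|G\|^2$ pointwise. For $k-k'\le1$ and time separation $s$, we have $\|G\|\le e^{\mu s}(p_s+p_{s+\tau})$. For small $\varepsilon$, the row and column sums of $\varepsilon|\Pi|$ are therefore at most

$$
\int_0^{2\tau}(1+Cs/\tau)\,p_{2s}(x,x)\,ds+C\le\frac{\ln\tau}{8\pi}+C.\tag{12}
$$

By our assumption on $U$, the ladder is dominated by a geometric series of ratio $1-\delta/2$ when $\tau$ is large.

Put $w_i=A_12^{-i}$, with $A_1$ a large constant. We have shown that

$$\varepsilon^{-1}16^i\|W_i^{(4)}\|_{w_i}\le y:=CA_1^4|U|/\delta .$$

Let $y_i$ be the same quantity for the part of $W_i$ of degree at least six. Apply Lemma 1 with $w=w_{i+1}$. By (11), $w'\le0.56\,w_i$ and $q\le C(y+y_i)$. Since $16\times0.56^6<\frac12$,

$$
y_{i+1}\le\tfrac12y_i+C(y+y_i)^2,\qquad y_0=0 .
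$$

We have $y\to0$ as $\tau\to\infty$, so $y_i\le y$ for all $i$. At the last scale $2^i$ is comparable to $\ell$. Taking $A_1$ to be a large multiple of $A_0$, (10) gives $\|V_*\|_{A_0/\ell}\le Cy\to0$, uniformly in $\varepsilon$. This completes the proof of Lemma 2.

It remains to prove Theorem 1(b). Choose $1<\beta'<\beta<\beta''$. Apply Theorem 2 with $g=\alpha^{1/\beta''}$ and chemical potential $-g$, which lies below the spectrum of $h$. At $U=-\beta U_*$ it shows that the vacuum is the ground state of $H+gN$, so that

$$
H\ge-\alpha^{1/\beta''}N.\tag{13}
$$

For an upper bound, place one singlet pair in each of $cL^2/r^2$ disjoint squares of side $r=\lfloor\alpha^{-1/2\beta'}\rfloor$. Ignore $u$ and $v$ for the moment. Let $f_k$ and $\epsilon_k$ be the real Dirichlet modes and energies of a square. Take the pair state $F=\sum a_kf_k\otimes f_k$, with $a_k=(2\epsilon_k+r^{-2})^{-1}$.

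Cauchy–Schwarz gives $\sum_x|F(x,x)|^2\ge r^{-2}(\sum a_k)^2$. Hence

$$
\langle F,(H+r^{-2})F\rangle\le\Big(\sum a_k\Big)\Big(1-|U|r^{-2}\sum a_k\Big)<0,
$$

because $r^{-2}\sum a_k=\ln(r^2)/8\pi+O(1)$ and $\beta/\beta'>1$. The normalized kinetic energy is at most $\sum a_k/\sum a_k^2\le Cr^{-2}\ln r$.

Now restore $u$ and $v$. Within a square, an $SU(2)$ gauge transformation brings every link within $C\sqrt\alpha$ of the identity. The energy therefore changes by at most $C(\alpha r^{-2}\ln r)^{1/2}+C\alpha=o(r^{-2})$. Hopping between different squares has zero expectation, and $\mu>0$. The lowest eigenvalue of $H-\mu N$ is thus at most $-cL^2r^{-4}$.

Combining this with (13) and $\mu=O(\alpha)$, every ground state has density at least $c\,\alpha^{2/\beta'-1/\beta''}$. Taking $\beta'$ and $\beta''$ close to $\beta$ proves (b).

We have shown that at small flux no on-site repulsion can close the gap of the QSH insulator. At fixed Fermi energy, attraction removes it at $U_c\sim-8\pi t/\ln(1/\alpha)$. Theorem 2 applies equally to spinful integer quantum Hall states and to other dilute band insulators of the form (1). Some restriction on the density is necessary, since at one atom per site the hard-core ground state is macroscopically degenerate.

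Our result is asymptotic: we give no numerical bound on $\alpha$, and we make no claim for $\alpha=1/6$. We also do not identify the phase beyond $U_c$ or locate the transition at fixed density. These questions, and the dynamics of the helical edge at $U=\infty$, are natural next steps.

---

[1] C. L. Kane and E. J. Mele, Phys. Rev. Lett. **95**, 146802 (2005); B. A. Bernevig and S.-C. Zhang, *ibid.* **96**, 106802 (2006).

[2] N. Goldman *et al.*, Phys. Rev. Lett. **105**, 255302 (2010), arXiv:1011.3909.

[3] M. Aidelsburger *et al.*, Phys. Rev. Lett. **111**, 185301 (2013).

[4] D. Cocks *et al.*, arXiv:1204.4171; P. P. Orth *et al.*, arXiv:1212.5607.

[5] L. Wang, H.-H. Hung, and M. Troyer, arXiv:1402.6704; R. O. Umucalılar and M. Iskin, arXiv:1704.07755.

[6] A. Giuliani, V. Mastropietro, and M. Porta, Commun. Math. Phys. **349**, 1107 (2017); M. B. Hastings, J. Math. Phys. **60**, 042201 (2019).

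[7] W. De Roeck and M. Salmhofer, Commun. Math. Phys. **365**, 773 (2019), arXiv:1712.00977.

[8] G. Marcelli, T. Miyao, D. Monaco, S. Teufel, and M. Wesle, arXiv:2606.26256.

[9] E. H. Lieb, R. Seiringer, and J. P. Solovej, arXiv:math-ph/0412080; R. Seiringer and J. Yin, arXiv:0712.2810; A. B. Lauritsen, arXiv:2301.08005.

[10] P. Bloom, Phys. Rev. B **12**, 125 (1975); M. Randeria, J.-M. Duan, and L.-Y. Shieh, Phys. Rev. Lett. **62**, 981 (1989).

[11] B. Helffer and J. Sjöstrand, Mém. Soc. Math. France **34** (1988); R. Rammal and J. Bellissard, J. Phys. France **51**, 1803 (1990).

[12] D. J. Thouless, M. Kohmoto, M. P. Nightingale, and M. den Nijs, Phys. Rev. Lett. **49**, 405 (1982).

[13] X. Chen, Z.-C. Gu, and X.-G. Wen, Phys. Rev. B **82**, 155138 (2010).

[14] D. N. Sheng, Z. Y. Weng, L. Sheng, and F. D. M. Haldane, Phys. Rev. Lett. **97**, 036808 (2006).

[15] G. F. Lawler and V. Limic, *Random Walk: A Modern Introduction* (Cambridge University Press, 2010).

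[16] R. Kotecký and D. Preiss, Commun. Math. Phys. **103**, 491 (1986); D. Ueltschi, Moscow Math. J. **4**, 511 (2004).

[17] A. Lesniewski, Commun. Math. Phys. **108**, 437 (1987); M. Salmhofer and C. Wieczerkowski, J. Stat. Phys. **99**, 557 (2000).

[18] W. de Siqueira Pedra and M. Salmhofer, Commun. Math. Phys. **282**, 797 (2008).

[19] O. Penrose, in *Statistical Mechanics: Foundations and Applications*, edited by T. Bak (Benjamin, 1967). Mayer expansions over quantum paths go back to J. Ginibre, J. Math. Phys. **6**, 238 (1965).

[20] A. A. Sherstov, SIAM J. Comput. **49**, 1173 (2020).

[21] A. Dvoretzky and P. Erdős, in *Proceedings of the Second Berkeley Symposium on Mathematical Statistics and Probability* (1951), p. 353.

[22] P. Nikolić and S. Sachdev, Phys. Rev. A **75**, 033608 (2007).
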